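\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\newtheorem{theorem}{\textsf{Theorem}}
\newtheorem{lemma}{\textsf{Lemma}}
\newtheorem{proposition}{\textsf{Proposition}}
\newenvironment{proof}[1][\textsf{Proof. }]{\textbf{#1}}{$\square$\medskip}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\large\textsf{\textbf{Volumes of arbitrarily truncated hyperbolic simplices\\ and of convex polyhedra}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Kolpakov and Murakami expressed the volume of a hyperbolic tetrahedron with two intersecting truncation planes through its Gram matrix. We extend their theorem to every odd dimension, with any number of polar hyperplanes meeting one another. One explicit function of the Gram matrix serves all these cases and needs no branch corrections. We also prove that the volume of every finite-volume convex polyhedron of odd dimension is a sum of values of this function on principal submatrices of its Gram matrix. In dimension three the function is a combination of sixteen Bloch--Wigner dilogarithms.

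\medskip
{\textsf{\textbf{Key words}}: truncated simplex, convex polyhedron, Gram matrix, hyperbolic volume, dilogarithm.}
\end{abstract}

\parindent=0pt
\parskip=4pt

\section{Introduction}

Put $N=n+1$ and let $\mathbb{E}^{1,n}$ be $\mathbb{R}^N$ with the form $\langle x,y\rangle=-x_0y_0+x_1y_1+\dots+x_ny_n$. Hyperbolic space is $\HH^n=\{x : \langle x,x\rangle=-1,\ x_0>0\}$. Projection from the origin identifies it with an open ball in projective space. Timelike, null and spacelike vectors represent \textit{proper}, \textit{ideal} and \textit{ultra-ideal} points, respectively.

A projective simplex is given by a basis $v_1,\dots,v_N$ of vertex vectors. The outer normals $u_1,\dots,u_N$ of its facets are determined by $\langle u_j,v_j\rangle=-1$ and $\langle u_j,v_k\rangle=0$ for $j\ne k$. The associated \textit{truncated simplex} is
\begin{equation}\label{eqT}
T=\{x\in\HH^n : \langle x,u_j\rangle\le 0,\ \langle x,v_j\rangle\le 0,\ j=1,\dots,N\}.
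\end{equation}
If $v_j$ is ultra-ideal, the second inequality cuts it off along the polar hyperplane $v_j^{\perp}$. If $v_j$ is proper or ideal and points to the future, this inequality is vacuous. We call $T$ \textit{uncrossed} if, for each $j$, its closure in the closed ball misses $u_j^\perp\cap v_j^\perp$. In other words, no truncation reaches the facet opposite to the truncated vertex. The polar hyperplanes may intersect each other in any pattern, and faces of any dimension, facets included, may lie outside the ball.

The volume of an ordinary tetrahedron was found by Cho and Kim \cite{CK1} and by Murakami and Yano \cite{MY}. Ushijima \cite{U} allowed disjoint truncations. Intersecting truncations were treated by Kellerhals \cite{K1} for orthoschemes. Kolpakov and Murakami \cite[Theorem~1]{KM1} treated the \textit{prism truncated} tetrahedron, which has two ultra-ideal vertices whose polar planes meet. Their formula supplements the Murakami--Yano function with a term that corrects its branching and a term for the new edge. This is the theorem that we generalise.

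Further patterns of truncation in $\HH^3$ were handled in \cite{KM3} and by Belletti and Yang \cite{BY1}. Signed volumes of tetrahedra all of whose edge lines meet the closed ball appear in \cite{BY2}. That paper also reports work of Bonahon and Sohn allowing intersecting truncations, which we have not seen. As for other polyhedra, \cite{KM2} gives the volume of a prism that contains the common perpendicular of its bases. The volume theorem of \cite{KM3} concerns simple polyhedra that are assumed to split into truncated tetrahedra. It is remarked there that overlapping and ``butterfly'' pieces must be expected in general. In higher dimensions, Aomoto \cite{A} wrote the volume of an untruncated simplex as an iterated integral, and Goncharov \cite{G} interpreted it as a real period. Polylogarithmic formulas for orthoschemes are due to Kellerhals \cite{K2} and Rudenko \cite{R}.

Theorem~\ref{thm} goes beyond these results in two directions. First, it gives one formula for uncrossed truncated simplices in every odd dimension. Second, it expresses the volume of every finite-volume convex polyhedron through the same function. The polyhedron need not be simple and no geometric splitting is assumed. For $n=3$ this turns the remark of \cite{KM3} into a theorem with explicit signs, and it covers the crossed truncated tetrahedra as well. We claim no priority for the volume of a single uncrossed tetrahedron, or for its signed version. We prove these because the other statements need them for arbitrary Gram matrices. Even dimensions, where volumes reduce to angles, are discussed in Section~3.3.

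Several ideas in the proof are borrowed. Lemma~\ref{lemAdd} adapts the signed decompositions of Euclidean polytopes due to Lawrence and Filliman \cite{L,F,Ku}. Products of signs like (\ref{eqPhi}), and their Gaussian integrals, are familiar from indefinite theta series \cite{ABMP}. A complex perturbation of the metric was used to cross the ideal boundary in \cite{CK2}.

\section{Preliminaries}

A \textit{frame} is a basis $u=(u_1,\dots,u_N)$ of $\mathbb{E}^{1,n}$ containing no null vector. Its Gram matrix is $G=(g_{jk})=(\langle u_j,u_k\rangle)$, and the Gram matrix of the $v_j$ is $G^{-1}$. Every real symmetric matrix close to $G$ is the Gram matrix of a frame close to $u$. Set $\xi_j(x)=-\langle x,u_j\rangle$ and $\eta_j(x)=-\langle x,v_j\rangle$. Then
\begin{equation}\label{eqCoord}
x=\sum_j\xi_jv_j=\sum_j\eta_ju_j,\qquad -\langle x,y\rangle=\sum_j\xi_j(x)\,\eta_j(y).
\end{equation}
The pointed convex cone $\{\xi_j\ge0,\ \eta_j\ge 0\text{ for all }j\}$ thus contains no spacelike vector. If $T\neq\emptyset$, it is the cone over the closure of $T$. In that case $T$ is uncrossed exactly when no non-zero vector of this cone has $\xi_j=\eta_j=0$ for some $j$.

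For $\varepsilon\in\{\pm1\}^N$ let $T_\varepsilon$ be the truncated simplex of the frame $(\varepsilon_ju_j)$. It is cut out by $\varepsilon_j\xi_j\ge0$, $\varepsilon_j\eta_j\ge0$. The function
\begin{equation}\label{eqPhi}
\Phi_u(x)=\prod_{j=1}^N\frac{\sgn\xi_j(x)+\sgn\eta_j(x)}{2}
\end{equation}
equals $\varepsilon_1\cdots\varepsilon_N$ inside $T_\varepsilon$ and vanishes almost everywhere else on $\HH^n$. By (\ref{eqCoord}), it also vanishes at almost all spacelike vectors.

For a symmetric matrix $Z$ and a set of indices $I$, we write $Z_I$ for the principal submatrix and $Z/I=((Z^{-1})_{I^c})^{-1}$ for its Schur complement. A real symmetric matrix is \textit{generic} if no principal minor vanishes. A frame is generic if its Gram matrix is. Let $\mathscr{D}_k$ be the convex set of complex symmetric $k\times k$ matrices with positive definite real part. Both genericity and positivity of the real part pass to principal submatrices and to inverses, hence to Schur complements.

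All square roots below are principal. On $\mathscr{D}_2$ we use the holomorphic form
\begin{equation}\label{eqOmega}
\omega(W)=\frac{1}{\sqrt{\det W}}\left(\dd w_{12}-\frac{w_{12}}{2}\Big(\frac{\dd w_{11}}{w_{11}}+\frac{\dd w_{22}}{w_{22}}\Big)\right).
\end{equation}
It is the differential of the holomorphic function $\alpha(W)$ with $\alpha(\one)=0$ and
\begin{equation}\label{eqAlpha}
\sin\alpha=\frac{w_{12}}{\sqrt{w_{11}}\sqrt{w_{22}}},\qquad \cos\alpha=\frac{\sqrt{\det W}}{\sqrt{w_{11}}\sqrt{w_{22}}}.
\end{equation}
We have $\alpha(W^{-1})=-\alpha(W)$, as one sees on real matrices. For $Z\in\mathscr{D}_k$ put
\[
E(Z)=\int_{\mathbb{R}^k}\sgn(x_1\cdots x_k)\,e^{-x^{\top}Z^{-1}x/2}\,\dd x\ \bigg/\int_{\mathbb{R}^k}e^{-x^{\top}Z^{-1}x/2}\,\dd x,
\]
with $E=1$ when $k=0$. This function is holomorphic, multiplicative on block diagonal matrices, and invariant under positive rescaling of the coordinates. It is zero for odd $k$, and $E(\one)=0$ for $k>0$. The following is Schl\"afli's formula in Plackett's Gaussian form.

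\begin{proposition}[cf.\ \cite{P}]\label{propE}
On $\mathscr{D}_k$ we have $\dd E(Z)=\frac{2}{\pi}\sum_{|p|=2}E(Z/p)\,\omega(Z_p)$.
\end{proposition}
\begin{proof}
By analyticity and scaling, it suffices to treat real $Z$ with unit diagonal. The Gaussian density $f$ with covariance $Z$ satisfies $\partial f/\partial z_{jl}=\partial^2f/\partial x_j\partial x_l$ for $j\ne l$. Integrating by parts twice, we find that $\partial E/\partial z_{jl}$ is four times the integral over $\{x_j=x_l=0\}$ of $f$ times the remaining signs. That integral is $E(Z/\{j,l\})/\big(2\pi(1-z_{jl}^2)^{1/2}\big)$.
\end{proof}

For $n=3$ we keep the numbering of \cite{KM1}. Given $a\in(\mathbb{C}^*)^6$, put $\gamma_k=\frac12(a_k+a_k^{-1})$, $s_k=\frac12(a_k-a_k^{-1})$ and
\[
M(a)=\begin{pmatrix}1&-\gamma_1&-\gamma_2&-\gamma_6\\-\gamma_1&1&-\gamma_3&-\gamma_5\\-\gamma_2&-\gamma_3&1&-\gamma_4\\-\gamma_6&-\gamma_5&-\gamma_4&1\end{pmatrix}.
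\]
Let $c_{jl}$ be the cofactors of $M(a)$. Let $p_k$ be the pair of indices at which $\gamma_k$ stands, and let $C_k=c_{jl}$ for the complementary pair $\{j,l\}$. For instance, $p_1=\{1,2\}$ and $C_1=c_{34}$. Define
\begin{align*}
\Psi_+(z)&=(1-z)(1-a_1a_2a_4a_5z)(1-a_1a_3a_4a_6z)(1-a_2a_3a_5a_6z),\\
\Psi_-(z)&=(1+a_1a_2a_3z)(1+a_1a_5a_6z)(1+a_2a_4a_6z)(1+a_3a_4a_5z),\\
q_2&=a_1a_4+a_2a_5+a_3a_6+a_1a_2a_6+a_1a_3a_5\\
&\qquad+a_2a_3a_4+a_4a_5a_6+a_1a_2a_3a_4a_5a_6,\\
q_1&=-4(s_1s_4+s_2s_5+s_3s_6),\qquad q_0=q_2(a_1^{-1},\dots,a_6^{-1}).
\end{align*}
These $q_j$ are those of \cite{KM1} divided by $a_1\cdots a_6$. We quote two identities of Laurent polynomials.

\begin{proposition}[\cite{MY,U,KM1}]\label{propMY}
We have
\[
\Psi_+(z)-\Psi_-(z)=-a_1\cdots a_6\,z\,(q_0+q_1z+q_2z^2),\qquad q_1^2-4q_0q_2=16\det M(a).
\]
\end{proposition}

Finally, let $D(w)=\Im\,\mathrm{Li}_2(w)+\arg(1-w)\log|w|$ be the Bloch--Wigner function \cite{Z}. It is single-valued and continuous on $\mathbb{C}\cup\{\infty\}$, vanishes on $\mathbb{R}\cup\{\infty\}$, and satisfies $D(\bar w)=D(1/w)=-D(w)$. Away from $0,1,\infty$ we have $\dd D(w)=\kappa(w,1-w)$, where
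\[
\kappa(f,g)=\log|f|\,\dd\arg g-\log|g|\,\dd\arg f .
\]

\section{Volume formula}

Let $n=2m-1$ and let $G$ be the Gram matrix of a frame. The line $Z(\tau)=\one+i\tau G$, $\tau\in\mathbb{R}$, lies in $\mathscr{D}_N$. For $I\subset J$ with $|J\setminus I|=2$, define the algebraic function $f_{IJ}$ by $\omega(Z(\tau)_J/I)=f_{IJ}(\tau)\,\dd\tau$. For generic $G$ set
\begin{equation}\label{eqV}
\mathscr{V}_n(G)=\frac{i^{\,n}}{2^m\,(m-1)!}\sum_{I_0\subset\dots\subset I_m}\ \int_{\tau_1>\dots>\tau_m}\ \prod_{k=1}^m f_{I_{k-1}I_k}(\tau_k)\,\dd\tau_k .
\end{equation}
The sum runs over chains of subsets of $\{1,\dots,N\}$ with $|I_k|=2k$, and the $\tau_k$ range over $\mathbb{R}$. For other $G$ set $\mathscr{V}_n(G)=\lim_{t\to0}\mathscr{V}_n(G+t\one)$.

When $n=3$, choose any $a\in(\mathbb{C}^*)^6$ for which the first equality below holds, and define $\delta$ by the second:
\begin{equation}\label{eqParam}
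M(a)=\Big(\frac{g_{jk}}{\sqrt{g_{jj}}\sqrt{g_{kk}}}\Big),\qquad \delta=\frac{i\sqrt{|\det G|}}{\sqrt{g_{11}}\sqrt{g_{22}}\sqrt{g_{33}}\sqrt{g_{44}}}.
\end{equation}
Thus one may take $a_k=e^{i\theta}$ for an entry $-\cos\theta$, and $a_k=e^{\ell}$ for an entry $-\cosh\ell$. Whenever $\delta^2=\det M(a)\neq0$, put
\begin{equation}\label{eqZ}
z_\pm=\frac{-q_1\pm4\delta}{2q_2}=\frac{2q_0}{-q_1\mp4\delta}\in\mathbb{C}\cup\{\infty\}.
\end{equation}
At least one of the two fractions is not $0/0$. Let
\begin{align*}
\mathscr{U}(z)={}&D(z)+D(a_1a_2a_4a_5z)+D(a_1a_3a_4a_6z)+D(a_2a_3a_5a_6z)\\
&-D(-a_1a_2a_3z)-D(-a_1a_5a_6z)-D(-a_2a_4a_6z)-D(-a_3a_4a_5z).
\end{align*}
This is the Murakami--Yano function with $D$ in place of $\mathrm{Li}_2$.

Now let $P\subset\HH^n$ be a convex polyhedron with finitely many facets, non-empty interior and finite volume. Its outer normals generate a pointed cone $K$. Triangulate $K$, face to face, into simplicial cones generated by normals. Order the generators of each maximal cone so that their determinant is positive. The sum of these $N$-tuples is a chain $c_0$ in the abstract simplex whose vertices are all the normals. A \textit{filling} of $P$ is any integral chain $c=\sum m_\sigma\sigma$ of $N$-tuples of normals with $\partial c=\partial c_0$, for some such triangulation. We write $G_\sigma$ for the Gram matrix of $\sigma$. It is a principal submatrix of the Gram matrix of $P$.

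\begin{theorem}\label{thm}
Let $n\ge3$ be odd, and let $u$ be a frame with Gram matrix $G$ and truncated simplex $T$.
\begin{itemize}
\item[(i)] The number $\mathscr{V}_n(G)$ is well defined and equals $\sum_\varepsilon\varepsilon_1\cdots\varepsilon_N\Vol T_\varepsilon$.
\item[(ii)] Suppose that $T$ has non-empty interior. If $T$ is uncrossed, or if $g_{jk}\le0$ for all $j\neq k$, then
\[
\Vol T=\mathscr{V}_n(G).
\]
\item[(iii)] For every convex polyhedron $P\subset\HH^n$ as above and every filling $\sum m_\sigma\sigma$ of $P$,
\[
\Vol P=\sum_{\det\sigma\neq0}m_\sigma\,\sgn(\det\sigma)\,\mathscr{V}_n(G_\sigma).
\]
\item[(iv)] If $n=3$, then $\mathscr{V}_3(G)=\frac14\big(\mathscr{U}(z_+)-\mathscr{U}(z_-)\big)$.
\end{itemize}
\end{theorem}

\textbf{Note 1.} A prism truncated tetrahedron is a combinatorial cube in which the faces on $u_j^\perp$ and $v_j^\perp$ are opposite, for $j=1,2$. So it is uncrossed, and (ii) and (iv) give its volume in the six parameters of \cite[Theorem~1]{KM1}. Neither of the two correction terms of that theorem is needed.

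\textbf{Note 2.} One may triangulate $K$ by coning from the normal of one facet $F$. If each vertex $w$ of $P$, proper or ideal, lies on exactly $n$ facets, then (iii) becomes
\[
\Vol P=\sum_{w\notin \overline{F}}\mathscr{V}_n(G_{F,w}),
\]
where $G_{F,w}$ is the Gram matrix of $F$ and the facets at $w$. For a prism with base $F$ this is the decomposition of \cite{KM2}, with no condition on the common perpendicular. For any $P\subset\HH^3$ with $f$ faces, coning gives at most $2f-7$ terms, since at least three of the $2f-4$ boundary triangles contain the apex. Hence any truncated tetrahedron, crossed or not, needs at most nine. Every reduction by the $I$--$H$ and capping moves of \cite{KM3} also gives a filling, because each move changes the dual triangulated sphere by the boundary of a tetrahedron. As in \cite{KM1}, the input is the Gram matrix, which includes distances between facets as well as angles.

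\bigskip
\textbf{3.1 Preliminary lemmas.} The first four lemmas are geometric and hold for either parity of $n$.

\begin{lemma}\label{lemCont}
For $n\ge2$, each $\Vol T_\varepsilon$ is finite and depends continuously on the frame.
\end{lemma}
\begin{proof}
The volume is $N$ times the Lebesgue measure of $\{rx: x\in T_\varepsilon,\ 0<r\le1\}$. On this set $0\le\xi_l\eta_l\le1$ for all $l$. When frames converge, the indicator functions of these sets converge almost everywhere. Let $|x|$ be the Euclidean norm. By summing over dyadic shells, it suffices to show that the part with $R\le|x|\le2R$ has measure $O(1/R)$, uniformly near a given frame.

Both $\xi$ and $\eta$ are coordinate systems. So at each point of this part there are $j,k$ with $|\xi_j|\ge cR$ and $|\eta_k|\ge cR$, for a fixed $c>0$. For large $R$ it follows that $j\ne k$ and $|\eta_j|,|\xi_k|\le1/(cR)$. For every other $l$, one of $|\xi_l|,|\eta_l|$ is at most $1$. Hence there is a set $I$ with $k\in I$, $j\notin I$, such that $|\xi_l|\le1$ for $l\in I$ and $|\eta_l|\le 1$ for $l\notin I$.

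The vectors $u_l$, $l\in I$, span a subspace $W$, and the $v_l$, $l\notin I$, span $W^\perp$. In Lorentzian signature $\dim(W\cap W^\perp)\le1$, so these $N$ vectors have rank at least $N-1$. The vectors $u_k$ and $v_j$ are independent, because they are orthogonal and $u_k$ is not null. Extend them to $N-1$ independent vectors from the list, and then to a basis. These choices remain valid for nearby frames. Of the resulting coordinates, two are $O(1/R)$, one is $O(R)$ and the others are $O(1)$. There are finitely many triples $(j,k,I)$, so the estimate follows.
\end{proof}

\begin{lemma}\label{lemConn}
For a generic frame and any $n\ge0$, the set
\[
S=\bigcup_\varepsilon T_\varepsilon=\{x\in\HH^n:\xi_j\eta_j\ge0\text{ for all }j\}
\]
is non-empty and connected.
\end{lemma}
\begin{proof}
Each spacelike vector among $u_j,v_j$ defines a hyperplane of $\HH^n$, which we call a \textit{wall} of index $j$. If $v_j$ is spacelike, then $(u_k)_{k\ne j}$ is a generic frame of $v_j^\perp$, whose functions $\xi_k,\eta_k$ are the restrictions of the given ones. So $S\cap v_j^\perp$ is the set $S$ of that frame. The same holds with $u$ and $v$ interchanged. We argue by induction on $n$.

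For $n=0$ the set $S$ is a point. For $n=1$, each of the orthogonal pairs $\{u_1,v_2\}$ and $\{u_2,v_1\}$ contains exactly one spacelike vector. So there are two walls, and both are points of $S$. At a null vector $\xi_1\eta_1=-\xi_2\eta_2\ne0$, so $S$ misses the two unbounded intervals complementary to the walls. If the walls coincide, $S$ is a point. Otherwise exactly one of the four functions changes sign at each wall, and $S$ is the segment between them.

Let $n\ge2$. Walls exist, since the orthogonal vectors $u_1,v_2$ are not both timelike. Each non-empty $T_\varepsilon$ is convex and meets a wall, for otherwise it would be a proper open and closed subset of $\HH^n$. By induction, $S$ meets each wall in a non-empty connected set. Call two walls \textit{linked} if they have different indices and intersect. Restricting twice, we see that linked walls share a point of $S$. It remains to show that the graph of links is connected.

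For $j\ne k$, the walls of $u_j$ and $v_k$ are orthogonal, hence linked, whenever both exist. If all $2N$ walls exist, this suffices, because $N\ge3$. Otherwise we may assume by symmetry that $u_1$ is timelike. Then the walls of $v_2,\dots,v_N$ exist and pass through the point represented by $u_1$, so they are pairwise linked. The wall of any $u_k$ is linked to one of them. The wall of $v_1$, if it exists, is linked to that of $u_2$ when $u_2$ is spacelike, and to that of $v_3$ when $u_2$ is timelike.
\end{proof}

\begin{lemma}\label{lemOne}
Under the hypotheses of Theorem~\ref{thm}(ii), $T_\varepsilon$ has empty interior for all $\varepsilon\ne(1,\dots,1)$. If moreover the frame is generic and $T$ is uncrossed, then $S=T$.
\end{lemma}
\begin{proof}
Suppose first that the frame is generic and $T$ is uncrossed. At a point of $T$, one of $\xi_j,\eta_j$ is positive for each $j$. Near that point, $\xi_j\eta_j\ge0$ forces both to be non-negative. So $T$ is open and closed in $S$, and $S=T$ by Lemma~\ref{lemConn}.

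In general, there are generic frames with uncrossed $T$ arbitrarily close to the given one. Indeed, the criterion after (\ref{eqCoord}) is an open condition, by compactness of the unit sphere. It also holds whenever $g_{jk}<0$ for all $j\neq k$: since $\xi_j=-\sum_kg_{jk}\eta_k$, the conditions $\xi_j=\eta_j=0$ and $\eta_k\ge0$ then force $x=0$. If some other $T_\varepsilon$ had interior points, then it and $T$ would keep them under a small perturbation. This contradicts the first paragraph.
\end{proof}

\begin{lemma}\label{lemAdd}
Let $n\ge2$ and let $\sum m_\sigma\sigma$ be a filling of $P$. Then the indicator function of $P$ equals $\sum_{\det\sigma\neq0} m_\sigma\sgn(\det\sigma)\,\Phi_\sigma$ almost everywhere on $\HH^n$.
\end{lemma}
\begin{proof}
Throughout, $x\in\HH^n$ avoids the facet hyperplanes and all proper subspaces spanned by normals.

First let the filling be a triangulation $c_0$ of $K$. Since $P$ has finite volume, the cone $\{w:\langle w,K\rangle\le0\}$ lies in the closed future cone. Hence $x$ is interior to $K$. For $y$ in the interior of $K$ put
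\[
h(y)=\sum_{\sigma\in c_0}\ \prod_{j=1}^N\frac{\sgn\xi^\sigma_j(x)+\sgn\eta^\sigma_j(y)}{2},
\]
where $\xi^\sigma,\eta^\sigma$ belong to the frame $\sigma$. We have to compute $h(x)$.

The function $h$ can jump only across a hyperplane spanned by a facet $\rho$ of some $\sigma$. Let $y$ cross such a hyperplane at a point lying on no other one. The hyperplane meets the interior of $K$. So each facet $\rho$ in it belongs to exactly two cones of the triangulation, and they lie on opposite sides. At the crossing point, the coordinates of $y$ along the generators of $\rho$ are the same for both cones. The remaining factor jumps by $+1$ for one cone and by $-1$ for the other. Thus $h$ is constant off these hyperplanes.

If $x\in P$, all $\xi_j^\sigma(x)$ are positive. Then $h(y)$ counts the cones containing $y$, so $h=1$. If $x\notin P$, some normal has positive product with $x$, and so does an open set of $y\in K$. By (\ref{eqCoord}), a non-zero term of $h(y)$ requires $\langle x,y\rangle<0$. So $h=0$. This proves the lemma for $c_0$.

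An abstract simplex is acyclic, so any filling differs from its $c_0$ by a boundary. It remains to prove that
\begin{equation}\label{eqCocycle}
\sum_{e_k\neq0}\sgn(e_k)\,\Phi_{\sigma_k}(x)=0,\qquad e_k=(-1)^k\det\sigma_k,
\end{equation}
for any normals $w_0,\dots,w_N$, where $\sigma_k$ is obtained by omitting $w_k$. We may assume that the $w_k$ span $\mathbb{E}^{1,n}$. Then $\sum e_kw_k=0$ is their only relation, and the expansions of $x$ form a line $x=\sum(t_k+se_k)w_k$, $s\in\mathbb{R}$. Put $\xi_k=-\langle x,w_k\rangle$ and
\[
H(s)=\prod_{k=0}^N\frac{\sgn\xi_k+\sgn(t_k+se_k)}{2}.
\]
Since $\sum e_k\xi_k=0$, the numbers $e_k\xi_k$ take both signs. So $H(s)=0$ for large $|s|$. By the choice of $x$, no two coefficients $t_k+se_k$ vanish together, and those with $e_k=0$ never vanish. When the $k$-th one vanishes, the others are the coordinates of $x$ in the basis $\sigma_k$. There $H$ jumps by $\sgn(e_k)\Phi_{\sigma_k}(x)$. The jumps add up to zero, which is (\ref{eqCocycle}).
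\end{proof}

\begin{lemma}\label{lemLimit}
If $\Gamma$ is a generic real symmetric $k\times k$ matrix, then $E(Z)$ has a limit as $Z\to i\Gamma$ within $\mathscr{D}_k$. We denote it by $E(i\Gamma)$.
\end{lemma}
\begin{proof}
Use induction on $k$. Near $i\Gamma$ the forms $\omega(Z_p)$ have bounded coefficients. The functions $E(Z/p)$ are bounded there too, because $\Gamma/p$ is generic. By Proposition~\ref{propE}, $\dd E$ is bounded on the intersection of $\mathscr{D}_k$ with a small ball about $i\Gamma$. This set is convex, so $E$ is Lipschitz on it.
\end{proof}

\begin{lemma}\label{lemIter}
Let $N=2m$ and let $G$ be generic. The integrals in (\ref{eqV}) converge absolutely, and their sum $\mathscr{I}$ satisfies
\[
\Big(\frac2\pi\Big)^m\mathscr{I}=\sum_{|I|\ \mathrm{even}}E(iG_I)\,E\big(i(G^{-1})_{I^c}\big).
\]
\end{lemma}
\begin{proof}
The forms do not change if $Z(\tau)$ is replaced by $Z(\tau)/|\tau|=t\one\pm iG$, where $t=1/|\tau|$. By genericity they are smooth up to $t=0$. So $f_{IJ}=O(\tau^{-2})$, and the integrals converge.

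Consider three matrices indexed by the subsets of even size. Their entries vanish unless $I\subset J$, and in that case
\[
A_{IJ}=E(Z_J/I),\qquad B_{IJ}=E\big((Z_J/I)^{-1}\big),
\]
while $\Omega_{IJ}=\frac2\pi\omega(Z_J/I)$ if $|J\setminus I|=2$ and $\Omega_{IJ}=0$ otherwise. Here $Z=Z(\tau)$. Since $(Z_J/I)/p=Z_J/(I\cup p)$, Proposition~\ref{propE} gives $\dd A=\Omega A$. For $Y=(Z_J/I)^{-1}$ we have
\[
Y/p=(Z_{J\setminus p}/I)^{-1},\qquad Y_p=\big(Z_J/(J\setminus p)\big)^{-1}.
\]
As inversion changes the sign of $\omega$, the same proposition gives $\dd B=-B\Omega$. Both $A(0)$ and $B(0)$ are the identity, so $B=A^{-1}$.

Consequently $A(\tau)B(-R)$ is the solution of $\dd X=\Omega X$ that equals the identity at $\tau=-R$. Evaluate it at $\tau=R$ and take the entry $(\emptyset,\{1,\dots,N\})$. By Picard iteration, this entry is $(2/\pi)^m$ times the sum of the integrals in (\ref{eqV}), restricted to $|\tau_k|<R$. By matrix multiplication, it is
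\[
\sum_{|I|\ \mathrm{even}}E\big(Z(R)_I\big)\,E\big((Z(-R)^{-1})_{I^c}\big).
\]
As $R\to\infty$, we have $Z(R)/R\to iG$ and $R\,Z(-R)^{-1}\to iG^{-1}$. Now apply Lemma~\ref{lemLimit}.
\end{proof}

For $n=3$, let $\mathscr{X}=\{(a,\delta)\in(\mathbb{C}^*)^7:\delta^2=\det M(a)\}$. This variety is smooth. It is irreducible because $\det M(a)$ is not a square: at $a_3=\dots=a_6=i$ it equals $1-\gamma_1^2-\gamma_2^2$, which has simple zeros. Let $\mathscr{X}'\subset\mathscr{X}$ be the subset where $c_{11}c_{22}c_{33}c_{44}\ne0$. Jacobi's identity for complementary minors gives
\begin{equation}\label{eqJacobi}
C_k^2-\delta^2s_k^2=c_{jj}c_{ll},\qquad \{j,l\}=p_k^c.
\end{equation}
So $b_k=(C_k+\delta s_k)/(C_k-\delta s_k)$ is finite and non-zero on $\mathscr{X}'$.

\begin{lemma}\label{lemDilog}
The function $\mathscr{F}=\frac14(\mathscr{U}(z_+)-\mathscr{U}(z_-))$ is continuous on $\mathscr{X}$. It vanishes if $\delta$ is real and all $|a_k|=1$. On $\mathscr{X}'$ it satisfies
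\[
\dd\mathscr{F}=-\frac14\sum_{k=1}^6\kappa(a_k,b_k).
\]
\end{lemma}
\begin{proof}
Continuity follows from (\ref{eqZ}). If $\delta$ is real and all $|a_k|=1$, then $q_1$ is real and $q_0=\bar q_2$. So $z_+=1/\bar z_-$, and $\mathscr{F}=0$ because $D(1/\bar w)=D(w)$.

Let $\lambda_k(z)$ be the product of the two factors of $\Psi_-$ that contain $a_k$, divided by the product of the two factors of $\Psi_+$ that contain $a_k$. Work on the Zariski open set where $q_0q_2\neq0$ and $\Psi_+(z_\pm)\ne0$. It contains the point $a_1=\dots=a_6=i$, $\delta=1$, so it is dense. The form $\kappa$ turns products into sums in each argument, and $\kappa(-1,g)=0$. Hence, for $z=z_\pm$,
\[
\dd\,\mathscr{U}(z)=\kappa\Big(z,\frac{\Psi_+(z)}{\Psi_-(z)}\Big)-\sum_k\kappa\big(a_k,\lambda_k(z)\big).
\]
The first term vanishes by Proposition~\ref{propMY}. Lemma~\ref{lemAlg} in the Appendix gives $\lambda_k(z_+)/\lambda_k(z_-)=b_k$. This proves the formula off a proper subvariety. It extends to $\mathscr{X}'$, since there $\mathscr{F}$ is continuous and the right-hand side is smooth.
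\end{proof}

\bigskip
\textbf{3.2 Proof of Theorem~\ref{thm}.} We obtain (i) by computing a Gaussian mean of $\Phi_u$ in two ways. Parts (ii) and (iii) then follow from the geometric lemmas. For (iv), we integrate $\dd\mathscr{F}$ along the line $Z(\tau)$.

\smallskip
\textit{Part (i).} Put $V=\int_{\HH^n}\Phi_u=\sum_\varepsilon\varepsilon_1\cdots\varepsilon_N\Vol T_\varepsilon$. The matrix $G+t\one$ is generic for small $t\ne0$. By Lemma~\ref{lemCont}, it is therefore enough to treat generic $G$. For $t>0$ and a bounded function $f$ on $\mathbb{E}^{1,n}$, let
\[
\mathscr{M}_t(f)=\int f(x)\,e^{(i\langle x,x\rangle-t|x|^2)/2}\,\dd x\ \bigg/\int e^{(i\langle x,x\rangle-t|x|^2)/2}\,\dd x .
\]
The denominator is $(2\pi)^m(t+i)^{-1/2}(t-i)^{-n/2}$, which tends to $(2\pi)^mi^{m-1}$ as $t\to0$.

The function $\Phi_u$ is homogeneous of degree zero, and it is even because $N$ is even. Up to a null set, it is supported on timelike vectors. Write these as $\pm ry$ with $r>0$ and $y\in\HH^n$. The numerator of $\mathscr{M}_t(\Phi_u)$ becomes
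\[
2\int_{\HH^n}\Phi_u(y)\int_0^\infty r^{2m-1}e^{-r^2(i+t|y|^2)/2}\,\dd r\,\dd y=2^m(m-1)!\int_{\HH^n}\frac{\Phi_u(y)\,\dd y}{(i+t|y|^2)^m},
\]
where $\dd y$ is hyperbolic volume. We have $\big|i+t|y|^2\big|\ge1$, and $\Phi_u$ is integrable by Lemma~\ref{lemCont}. Dominated convergence gives
\begin{equation}\label{eqMean1}
\lim_{t\to0}\mathscr{M}_t(\Phi_u)=\frac{(m-1)!}{\pi^m\,i^{\,n}}\,V .
\end{equation}

Next, expand the product (\ref{eqPhi}):
\[
\Phi_u=4^{-m}\sum_I\chi_I,\qquad \chi_I=\prod_{j\in I}\sgn\xi_j\prod_{j\notin I}\sgn\eta_j.
\]
The vectors $u_j$, $j\in I$, and $v_j$, $j\notin I$, have the generic Gram matrix $\Gamma=G_I\oplus(G^{-1})_{I^c}$. So the linear functions in $\chi_I$ form a coordinate system. In these coordinates $\langle x,x\rangle$ has matrix $\Gamma^{-1}$, and $|x|^2$ has some positive definite matrix $Q$. Therefore
\[
\mathscr{M}_t(\chi_I)=E\big((tQ-i\Gamma^{-1})^{-1}\big)\longrightarrow E(i\Gamma)=E(iG_I)\,E\big(i(G^{-1})_{I^c}\big).
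\]
Here Lemma~\ref{lemLimit} lets us compute the limit along block diagonal matrices. The terms with $|I|$ odd vanish. By Lemma~\ref{lemIter}, $\mathscr{M}_t(\Phi_u)\to(2\pi)^{-m}\mathscr{I}$. Comparison with (\ref{eqMean1}) gives $V=i^n\mathscr{I}/(2^m(m-1)!)=\mathscr{V}_n(G)$.

\smallskip
\textit{Parts (ii) and (iii).} For (ii), Lemma~\ref{lemOne} shows that $\Vol T$ is the only non-zero term in (i). For (iii), integrate the identity of Lemma~\ref{lemAdd} over $\HH^n$ and apply (i) to each frame $\sigma$.

\smallskip
\textit{Part (iv).} The parameters (\ref{eqParam}) of $G+t\one$ can be chosen to converge to the given parameters of $G$. Since $\mathscr{F}$ is continuous, we may again assume that $G$ is generic. Put
\[
\alpha_k(\tau)=\alpha\big(Z(\tau)_{p_k}\big),\qquad\beta_k(\tau)=\alpha\big(Z(\tau)/p_k\big).
\]
These functions vanish at $0$, have finite limits at $\pm\infty$, and are conjugated by $\tau\mapsto-\tau$. By (i), the number $\mathscr{V}_3(G)=-i\mathscr{I}/4$ is real, so it equals $\frac14\Im\mathscr{I}$. Here
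\[
\mathscr{I}=\sum_k\int_{\mathbb{R}}\big(\beta_k-\beta_k(-\infty)\big)\,\dd\alpha_k .
\]
The imaginary part of $\beta_k(-\infty)\int_{\mathbb{R}}\dd\alpha_k$ is $2\,\Re\beta_k(\infty)\,\Im\alpha_k(\infty)=\int_{\mathbb{R}}\dd(\Re\beta_k\,\Im\alpha_k)$. Subtracting it, and using the symmetry in $\tau$, we get
\begin{equation}\label{eqReal}
\mathscr{V}_3(G)=\frac12\sum_k\int_{-\infty}^0\big(\Im\beta_k\,\dd\Re\alpha_k-\Im\alpha_k\,\dd\Re\beta_k\big).
\end{equation}

Let $\mu_1,\dots,\mu_4$ be the eigenvalues of $G$, and let $r_j=\sqrt{1+i\tau g_{jj}}$. Define
\[
a_k(\tau)=ie^{i\alpha_k(\tau)},\qquad\delta(\tau)=\prod_{j=1}^4\frac{\sqrt{1+i\tau\mu_j}}{r_j}.
\]
Then $-\gamma_k=\sin\alpha_k$ and $s_k=i\cos\alpha_k$. By (\ref{eqAlpha}), $M(a(\tau))$ has entries $Z(\tau)_{jl}/(r_jr_l)$. No principal minor of $Z(\tau)$ vanishes, so $(a(\tau),\delta(\tau))$ is a path in $\mathscr{X}'$.

The off-diagonal entry of $M/p_k$ is $-C_k/\cos^2\alpha_k$. Moreover, for $\{j,l\}=p_k^c$ we have $\sqrt{\det(Z/p_k)}/(r_jr_l)=\delta/\cos\alpha_k$, because the squares agree and both sides are $1$ at $\tau=0$. So (\ref{eqAlpha}) gives the proportion $(\sin\beta_k:\cos\beta_k)=(-C_k:\delta\cos\alpha_k)$. It follows that $b_k=-e^{2i\beta_k}$, and hence
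\begin{equation}\label{eqKappa}
\kappa(a_k,b_k)=2\big(\Im\beta_k\,\dd\Re\alpha_k-\Im\alpha_k\,\dd\Re\beta_k\big).
\end{equation}

For real $\mu\ne0$ we have $\sqrt{1+i\tau\mu}\sim e^{-i\pi/4}\sqrt{|\tau|}\sqrt{\mu}$ as $\tau\to-\infty$. Exactly one $\mu_j$ is negative. So the path converges to the given point (\ref{eqParam}), up to inversion of some $a_k$. Invert these $a_k$ along the whole path. This inverts the corresponding $b_k$ and leaves (\ref{eqKappa}) unchanged. At $\tau=0$ we have $a_k=\pm i$ and $\delta=1$, so $\mathscr{F}=0$ there. By Lemma~\ref{lemDilog}, the value of $\mathscr{F}$ at the given point is $\frac14\sum_k\int_{-\infty}^0\kappa(a_k,b_k)$. By (\ref{eqReal}) and (\ref{eqKappa}), this is $\mathscr{V}_3(G)$.~$\square$

\bigskip
\textbf{3.3 Even dimensions.} For even $n$, Poincar\'e's formula \cite[Chapter~7]{AVS} says that a compact convex polyhedron has volume $\frac12(-1)^{n/2}\Vol\mathbb{S}^n\sum_F(-1)^{\dim F}\angle F$. The sum is over all faces, the polyhedron included, and $\angle F$ is the solid angle as a fraction of the full angle. Our lemmas make this explicit for a generic frame whose $T$ is uncrossed and has interior points.

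Such a $T$ is compact. Indeed, at an ideal point of $T$ all $\xi_j\eta_j$ would vanish, whereas $(\xi_j)_{j\in I},(\eta_j)_{j\notin I}$ is a coordinate system for each $I$. The walls through a point of $T$ belong to vectors $u_j$, $j\in I$, and $v_j$, $j\in J$, where $I\cap J=\emptyset$ and both $G_I$ and $(G^{-1})_J$ are positive definite. In particular, $T$ is simple. Conversely, each such pair $(I,J)$ defines a face, since $T=S$ and Lemma~\ref{lemConn} applies to the intersection of these walls. Summing over these pairs, we obtain
\[
\Vol T=\frac{(-1)^{n/2}\Vol\mathbb{S}^n}{2}\sum_{(I,J)}\Big(-\frac12\Big)^{|I|+|J|}\sum_{I'\subset I}E(G_{I'})\sum_{J'\subset J}E\big((G^{-1})_{J'}\big).
\]

\section{Numeric computations}

Table~\ref{tab} lists some values given by Theorem~\ref{thm}(iv). Here $\zeta=e^{i\pi/3}$, $\ell=0.543535$, and $D(i)$ is Catalan's constant. The first row is the regular ideal tetrahedron. The second is the regular ideal octahedron, viewed as a tetrahedron with four truncations. The next two are Lambert cubes with essential angles $0$ and $\pi/3$. They agree with Table~1 of \cite{KM1} to the digits shown.

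\begin{table}[ht]
\begin{center}\small
\begin{tabular}{|c|c|c|c|c|}
\hline $(a_1,\dots,a_6)$&$\delta$&$z_+$&$z_-$&$\mathscr{V}_3$\\
\hline $(\zeta,\zeta,\zeta,\zeta,\zeta,\zeta)$&$3\sqrt3\,i/4$&$1$&$\zeta$&$D(\zeta)\approx1.0149$\\
\hline $(1,1,1,1,1,1)$&$4i$&$i$&$-i$&$4D(i)\approx3.6639$\\
\hline $(i,1,i,1,1,i)$&$i$&$1$&$i$&$D(i)\approx0.9160$\\
\hline $(i,\zeta,i,e^\ell,\zeta,i)$&$0.874\,i$&$0.861\,e^{0.021i}$&$0.674\,e^{0.883i}$&$0.3244$\\
\hline $(i,1,i,i,1,2+\sqrt3)$&$2i$&$1$&$(2-\sqrt3)\,i$&$D\big((2+\sqrt3)\,i\big)$\\
\hline
\end{tabular}
\end{center}
\caption{Values of $\mathscr{V}_3$}\label{tab}
\end{table}

The last row tests part (iii). The regular ideal octahedron has normals $(1,\pm1,\pm1,\pm1)/\sqrt2$, so $K$ is the cone over a cube. Cut the cube into six tetrahedra around a main diagonal. Each has the parameters of the last row, so the volume is $6D((2+\sqrt3)i)$. This agrees with the second row, by the classical evaluation $D((2+\sqrt3)i)=\frac23D(i)$.

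For examples in any odd dimension, take $g_{jj}=1$ and $g_{jk}=-c$ for $j\neq k$, with $c>1/n$. Choose the frame so that $\sum u_j$ points to the future. Then this vector represents an interior point of $T$. As $c$ passes $\frac1{n-1},\frac1{n-2},\dots,1$, the faces of dimension $0,1,\dots,n-2$ of the regular simplex leave the ball in turn. Part (ii) gives the volume throughout.

Part (ii) does need a hypothesis on $T$. Take $v_1=(0,1,0,0)$, $v_2=(1,0,0,0)$, $v_3=(3,-1,1,1)$ and $v_4=(3,1,-1,1)$. Then $T$ has interior points near the proper vertex $v_3$. The isometry $\mathrm{diag}(1,-1,-1,1)$ negates $v_1$, fixes $v_2$ and swaps $v_3$ with $v_4$. So it negates $\Phi_u$, and $\mathscr{V}_3(G)=0<\Vol T$. The volume of this crossed tetrahedron is given by part (iii).

\section*{Appendix}

\textbf{The identity used in Lemma~\ref{lemDilog}}

The following identity appears in \cite{KM1}, where it is checked by computer algebra. We give a proof by hand, which also fixes the sign of $\delta$.

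\begin{lemma}\label{lemAlg}
As rational functions on $\mathscr{X}$, we have $\lambda_k(z_+)/\lambda_k(z_-)=b_k$.
\end{lemma}
\begin{proof}
Permutations of the four indices preserve $\Psi_\pm$, the $q_j$ and $\det M$. So we may take $k=1$. Write $a_j=e^{i\theta_j}$ with complex $\theta_j$, and put
\begin{align*}
p&=\cos\tfrac12(\theta_2+\theta_3+\theta_5+\theta_6),& r&=\cos\tfrac12(\theta_2+\theta_3-\theta_5-\theta_6),\\
p'&=\cos\tfrac12(\theta_2-\theta_3+\theta_5-\theta_6),& r'&=\cos\tfrac12(\theta_2-\theta_3-\theta_5+\theta_6).
\end{align*}
At a general point of $\mathscr{X}$, let $z=z_\pm$, $\lambda=\lambda_1(z)$ and $w=ze^{i(\theta_2+\theta_3+\theta_5+\theta_6)/2}$. The equality $\Psi_+(z)=\Psi_-(z)$ reads
\[
\lambda=\frac{1+2ra_1w+a_1^2w^2}{1-2p'a_1a_4w+a_1^2a_4^2w^2}=\frac{1-2pw+w^2}{1+2r'a_4w+a_4^2w^2}.
\]
Set $y=a_4\lambda$, $X=r+p'y$, $Y=p+r'y$, $A=1-\lambda$ and $B=(1-\lambda a_4^2)w^2$. The two equations become $2wX=-(A/a_1+a_1B)$ and $2wY=A+B$. Hence $w^2(X^2+Y^2+2\gamma_1XY)=-s_1^2AB$, that is,
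\[
X^2+Y^2+2\gamma_1XY+s_1^2(1-2\gamma_4y+y^2)=0 .
\]
Write this as $L_2y^2+2L_1y+L_0=0$. The product formulas for cosines give
\begin{align*}
L_0&=\big(\gamma_1+\cos(\theta_2+\theta_3)\big)\big(\gamma_1+\cos(\theta_5+\theta_6)\big),\\
L_2&=\big(\gamma_1+\cos(\theta_2-\theta_3)\big)\big(\gamma_1+\cos(\theta_5-\theta_6)\big),\\
L_1&=\gamma_2\gamma_6+\gamma_3\gamma_5+\gamma_1(\gamma_2\gamma_5+\gamma_3\gamma_6)+\gamma_4(1-\gamma_1^2)=c_{34}.
\end{align*}
The first factors of $L_0$ and $L_2$ have product $-c_{44}$, and the second factors have product $-c_{33}$. By (\ref{eqJacobi}), $(L_2y+c_{34})^2=\delta^2s_1^2$.

Since $\mathscr{X}$ is irreducible, $(L_2y+c_{34})/(\delta s_1)$ is a constant $\pm1$ for each of the two roots. We evaluate it at $a_1=\dots=a_6=i$, $\delta=1$. There $z_+=(1-i)/2$, $z_-=1-i$ and $\lambda_1(z)=(1-iz)^2/(1-z)^2$, so $y(z_\pm)=\mp i$. Also $L_2=1$, $c_{34}=0$ and $s_1=i$. Therefore $L_2\,y(z_\pm)=-c_{34}\mp\delta s_1$ identically, and the quotient of these two values is $b_1$.
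\end{proof}

\end{document}
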